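\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{mathabx}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of Knuth's conjecture\\ about forward and back arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knuth conjectured, and Nie proved, that forward and back arcs are equally
distributed in a depth-first search of a random digraph with geometric
outdegrees. We give a much shorter proof of the underlying identity, which was
posed by Janson. The inductive step is a five-line computation with an
associative product.
\end{abstract}

\section{Introduction}

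Depth-first search (DFS) traverses a digraph by following the arcs out of the
current vertex one at a time. When it reaches a new vertex, it completes the
search from there before going on. When it can go no further, it restarts at an
unseen vertex, if one remains. The arcs by which new vertices are reached are the
\emph{tree arcs}, and they make up a rooted spanning forest. Any other arc is a
\emph{loop}, a \emph{forward arc} or a \emph{back arc} if it leads from a vertex
to itself, to a proper descendant or to a proper ancestor, respectively. The arcs
that remain are \emph{cross arcs}.

Fix $n\ge 1$ and $0<p<1$, and consider the random multidigraph on $n$ vertices in
which each vertex has outdegree $d\ge 0$ with probability $(1-p)p^d$ and the head
of each arc is uniformly distributed, all choices being independent. Write
$L,F,B,C,T$ for the numbers of loops and of forward, back, cross and tree arcs in
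a DFS of this digraph. A draft of \emph{The Art of Computer Programming} raised
the following question.

\begin{conjecture}[{Knuth \cite[Problem 7.4.1.2-35]{Knuth}}]\label{conj-K}
The random variables $F$ and $B$ are equal in distribution.
\end{conjecture}

Equality of the means was shown by Jacquet and Janson \cite{JJ}. Janson then
strengthened the conjecture and translated it into algebra.

\begin{conjecture}[{Janson \cite[Conjecture 2.1]{J}}]\label{conj-J}
The random vectors $(L,F,B+C,T)$ and $(L,B,F+C,T)$ are equal in distribution.
\end{conjecture}

\begin{theorem}[{Janson \cite[Proposition 3.2 and Remark 3.6]{J}}]\label{thm-J}
Let $\widehat G_n,\widecheck G_n\in\mathbb Q(w,x,z)$ be given by
$\widehat G_1=\widecheck G_1=1/(1-w)$ and, when $n\ge 2$, by
\begin{align*}
\widehat G_n(w,x,z)&=\frac{1}{1-w-(n-1)x}\sum_{k=1}^{n-1}
   \widehat G_k(w,x,z)\,\widehat G_{n-k}(w+kz,x,z),\\
\widecheck G_n(w,x,z)&=\frac{1}{1-w}\sum_{k=1}^{n-1}
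   \widecheck G_k(w+x,x,z)\,\widecheck G_{n-k}(w+kz,x,z).
\end{align*}
The validity of Conjecture \ref{conj-J} for all $n$ and $p$ is equivalent to the
equality of these two sequences.
\end{theorem}

Nie settled both conjectures by establishing this equality, and the purpose of
this note is to give a simpler proof of it.

\begin{theorem}[{Nie \cite[Theorem 1.4]{Nie}}]\label{thm-main}
For every $n\ge 1$, the rational functions $\widehat G_n(w,x,z)$ and
$\widecheck G_n(w,x,z)$ are equal.
\end{theorem}

The proof in \cite{Nie}, the only earlier one known to us, introduces a doubly
indexed family $F_{k,n}$ by a third recursion. It evaluates $F_{2,n}$,
$F_{n-1,n}$ and $F_{k,n}-F_{k+1,n}$ in three separate inductions and then
telescopes. Like Nie, we show that $\widehat G_n$ obeys the recursion for
$\widecheck G_n$, but we need no auxiliary family and no stronger induction
hypothesis. The point is that the sums in both recursions are instances of one
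associative product. The inductive step then comes down to the cancellation of a
triple product against itself, bracketed in the other way.

Two classical antecedents should be mentioned, although no result about them is
used below. The product is the multiplication of skew power series, with the rule
$t\,f(w)=f(w+z)\,t$, in the sense of Ore \cite{Ore}. Moreover, at
$(w,x,z)=(-\nu,-1,0)$ the first recursion is Kishore's convolution formula for
the Rayleigh functions \cite{Kishore}, which expresses a Riccati equation
\cite{GM}. In that commutative case the generating function is
$\sqrt t\,J_{\nu+1}(2\sqrt t)/J_\nu(2\sqrt t)$, and the second recursion is the
three-term relation for the Bessel functions $J_\nu$.

\section{Proof of Janson's identity}

We work with sequences $U=(U_n)_{n\ge1}$ in $\mathbb Q(w,x,z)$ and display only
the argument $w$. For two such sequences, put
\[
(U*V)_n(w)=\sum_{k=1}^{n-1}U_k(w)\,V_{n-k}(w+kz),
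\qquad U^+_n(w)=U_n(w+x).
\]
The product $*$ distributes over addition. It is associative, because both
$(U*V)*W$ and $U*(V*W)$ have $n$th term
\[
\sum_{\substack{i+j+k=n\\ i,j,k\ge1}}U_i(w)\,V_j(w+iz)\,W_k(w+(i+j)z).
\]

Let $G_n(w)=\widehat G_n(w,x,z)$ and $E=(1,0,0,\dots)$. The definition of
$\widehat G_n$, and the same definition with $w+x$ in place of $w$, state that
for all $n\ge1$,
\begin{align}
(1-w-(n-1)x)\,G_n&=(E+G*G)_n,\label{eq-def}\\
(1-w-nx)\,G^+_n&=(E+G^+*G^+)_n.\label{eq-shift}
\end{align}
We show that $G$ also satisfies the other recursion.

\begin{theorem}\label{thm-rec}
For all $n\ge1$,
\begin{equation}\label{eq-goal}
(1-w)\,G_n=(E+G^+*G)_n.
\end{equation}
\end{theorem}

\begin{proof}
For $n=1$ both sides equal $1$. Let $n\ge2$, and assume \eqref{eq-goal} for all
smaller indices. Subtracting \eqref{eq-def} from \eqref{eq-goal} at those indices
gives
\begin{equation}\label{eq-diff}
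(m-1)x\,G_m=\bigl((G^+-G)*G\bigr)_m\qquad(1\le m<n).
\end{equation}
Therefore
\begin{align*}
&(1-w-(n-1)x)\,(G^+*G)_n\\
&\quad=\sum_{k=1}^{n-1}\bigl[(1-w-kx)-(n-k-1)x\bigr]\,G^+_k(w)\,G_{n-k}(w+kz)\\
&\quad=\bigl((E+G^+*G^+)*G\bigr)_n-\bigl(G^+*((G^+-G)*G)\bigr)_n\\
&\quad=\bigl((E+G^+*G)*G\bigr)_n\\
&\quad=(1-w)\,(G*G)_n\\
&\quad=(1-w)\,(1-w-(n-1)x)\,G_n.
\end{align*}
The second equality applies \eqref{eq-shift} to $G^+_k(w)$, and \eqref{eq-diff},
with $m=n-k$ and $w$ replaced by $w+kz$, to $G_{n-k}(w+kz)$. In the third, the
two copies of $G^+*G^+*G$ cancel by associativity. The fourth applies the
induction hypothesis to the left factor, of which only the terms with index less
than $n$ occur. The fifth is \eqref{eq-def}. Since $E_n=0$, dividing by
$1-w-(n-1)x$ yields \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Written out, \eqref{eq-goal} says that $G_1(w)=1/(1-w)$ and
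\[
G_n(w)=\frac1{1-w}\sum_{k=1}^{n-1}G_k(w+x)\,G_{n-k}(w+kz)\qquad(n\ge2).
\]
These equations have only one solution, and they are the ones that define
$\widecheck G_n$. Hence $\widehat G_n=G_n=\widecheck G_n$ for every $n\ge1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{GM}
D.~P. Gupta and M.~E. Muldoon,
\emph{Riccati equations and convolution formulas for functions of Rayleigh type},
arXiv:math/9910128, 1999.

\bibitem{JJ}
P.~Jacquet and S.~Janson,
\emph{Depth-first search performance in a random digraph with geometric outdegree
distribution}, arXiv:2212.14865, 2022.

\bibitem{J}
S.~Janson,
\emph{On Knuth's conjecture for back and forward arcs in depth first search in a
random digraph with geometric outdegree distribution}, arXiv:2301.04131, 2023.

\bibitem{Kishore}
N.~Kishore,
\emph{The Rayleigh function},
Proc. Amer. Math. Soc. \textbf{14} (1963), 527--533.

\bibitem{Knuth}
D.~E. Knuth,
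\emph{The Art of Computer Programming}, Volume 4, Pre-Fascicle 12A: Components
and Traversal, preliminary draft, 2022. Problem number as cited in \cite{J,Nie}.

\bibitem{Nie}
Z.~Nie,
\emph{On a conjecture of Knuth about forward and back arcs},
arXiv:2301.05704, 2023.

\bibitem{Ore}
O.~Ore,
\emph{Theory of non-commutative polynomials},
Ann. of Math. (2) \textbf{34} (1933), 480--508.

\end{thebibliography}

\end{document}
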